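\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\G}{\Gamma}
\newcommand{\m}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{center}
{\Large\textbf{Graphs of every valence at least four underlying polyhedral chiral, orientable reflexible and non-orientable rotary maps}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that there is a simple graph of valence $q\ge3$ which is the skeleton of a chiral map, of an orientable reflexible map and of a non-orientable reflexible map if and only if $q\ge4$. For each $q\ge4$ we obtain infinitely many such graphs for which all three maps are polyhedral. In fact, the girth of the graph and the face-widths of the three maps can be made arbitrarily large. This answers a question of Hubard, Poto\v{c}nik and \v{S}parl, who gave an infinite family with polytopal maps, girth at most $4$ and valence congruent to $2$ modulo $4$.
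\end{abstract}

\section{Introduction}

By a {\em map} we mean a cellular embedding of a finite connected graph, its {\em skeleton}, in a closed surface. A map is {\em polytopal} if its faces are bounded by cycles and each edge separates two different faces. It is {\em polyhedral} if, moreover, any two faces that meet do so in a single vertex or a single edge. The {\em face-width} of a map is the least number of times that a non-contractible closed curve meets the skeleton. A map with a simple $3$-connected skeleton and face-width at least $3$ is polyhedral \cite[Proposition 5.5.12]{MT}.

A map is {\em rotary} if it has automorphisms performing a one-step rotation about each vertex and about each face. A rotary map is {\em reflexible} if some automorphism reflects a face, and {\em chiral} otherwise. Only orientable surfaces carry chiral maps. There are thus three classes of rotary maps: chiral, orientable reflexible and non-orientable.

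The rotary maps with a prescribed skeleton have been determined for a number of families of graphs (see, for example, \cite{DGL,JonesK}). Wilson \cite{Wilson} asked whether a single graph can underlie maps from all three classes, and noted that $K_{3,3,3}$ does. The first infinite family is due to Hubard, Poto\v{c}nik and \v{S}parl \cite{HPS}. They proved that the lexicographic product $C_{sm}[mK_1]$ underlies polytopal maps from all three classes whenever $m\ge3$ is odd and $4\nmid s$. These graphs have valence $2m\equiv2\pmod4$ and girth at most $4$, and the chiral maps constructed on them are never polyhedral. According to \cite[Section 6]{HPS}, just two graphs with at most $3000$ edges underlie polyhedral maps from all three classes, both of valence $6$. The following question is raised there.

\begin{question}\label{q:poly}
Are there infinitely many graphs that underlie polyhedral rotary maps from all three classes?
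\end{question}

We know of no earlier answer. We show that the answer is affirmative in every valence in which the three classes can share a skeleton at all, and we determine these valences.

\begin{theorem}\label{the:main}
Let $q\ge4$ and $k\ge2$ be integers. Then there are infinitely many simple $q$-valent graphs of girth greater than $k$, each of which is the skeleton of
\begin{itemize}
\setlength{\itemsep}{0pt}
\item a chiral polyhedral map of face-width greater than $k$, and
\item an orientable reflexible polyhedral map of face-width greater than $k$, and
\item a non-orientable reflexible polyhedral map of face-width greater than $k$.
\end{itemize}
In contrast, no simple $3$-valent graph is the skeleton of both a chiral and a reflexible map.
\end{theorem}

Individual rotary maps of large face-width were constructed by Nedela and \v{S}koviera \cite{NS} and, in the non-orientable case, by \v{S}ir\'a\v{n} \cite{Siran}. Here three maps must be treated by the same cover of their common skeleton, and each must stay in its class. This is done in Section~\ref{sec:covers}, which shows in particular that every graph in the family of \cite{HPS} has infinitely many covers as in Theorem~\ref{the:main}. Sections~\ref{sec:large} and~\ref{sec:four} supply a starting point for each valence $q\ge4$. For $q\ge7$ we quote two results that depend on the classification of finite simple groups. No computer calculations are used.

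\section{Rotary maps arising from trees}\label{sec:trees}

In this section we describe rotary maps in terms of the universal cover of the skeleton; see \cite{Serre} for background on groups acting on trees. Groups act on the right. Let $q\ge3$, let $T$ be the $q$-valent tree, and fix an arc $(v,w)$ of $T$.

A {\em rotary pair} $(R,x)$ consists of an automorphism $R$ of $T$ of order $q$ that fixes $v$ and permutes its neighbours cyclically, and an involution $x\in\Aut(T)$ that swaps $v$ and $w$. Its {\em group} $G=\langle R,x\rangle$ is the free product $\langle R\rangle*\langle x\rangle$ and is regular on the arcs of $T$. The automorphism $R\mapsto R^{-1}$, $x\mapsto x$ of $G$ therefore induces an involution $\tau\in\Aut(T)$, which we call the {\em mirror} of the pair. It is the only automorphism of $T$ that fixes $(v,w)$, inverts $R$ and commutes with $x$. We write $\widehat G=G\rtimes\langle\tau\rangle$.

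We call $N\le\Aut(T)$ a {\em covering group} if its vertex- and edge-stabilisers are trivial and $T/N$ is finite. Then $N$ may be identified with the fundamental group of $T/N$, and is free of finite rank at least $2$. The lifts of the automorphisms of $T/N$ form the normaliser of $N$ in $\Aut(T)$. The standard correspondence between rotary maps and groups (see \cite{GNSS,HPS}) takes the following form.

\begin{lemma}\label{lem:maps}
Let $(R,x)$ be a rotary pair with group $G$ and mirror $\tau$, and let $N$ be a covering group such that $\G=T/N$ is simple.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[{\rm (a)}] If $N\trianglelefteq G$, then $\G$ is the skeleton of an orientable rotary map with rotation group $G/N$. This map is reflexible if and only if $\tau$ normalises $N$.
\item[{\rm (b)}] If $N\trianglelefteq\widehat G$ and $N\not\le G$, then $\G$ is the skeleton of a non-orientable reflexible map with automorphism group $\widehat G/N$.
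\end{enumerate}
In both cases the map is polytopal, and its facial cycles are the projections of the $G$-images of the line $(v(R^{-1}x)^i)_{i\in\ZZ}$. Every rotary map with skeleton $\G$ arises in this way from some rotary pair.
\end{lemma}

\begin{proof}
This is \cite[Theorem 2.3]{HPS} for the automorphisms $\sigma_1$, $\sigma_2$ and $\rho$ of $\G$ induced by $R^{-1}x$, $R$ and (if it normalises $N$) $R^{-1}\tau$. Note that $GN=\widehat G$ in (b). If the map in (a) is reflexible, then the reflection fixing the image of $(v,w)$ has a lift that fixes $(v,w)$, inverts $R$ and commutes with $x$, and this lift must be $\tau$. For the last claim, lift a one-step rotation about the image of $v$ and the half-turn about the image of $\{v,w\}$.
\end{proof}

Let $A\le\Aut(T)$ and let $N$ be a covering group that is normal in $A$. We say that $(A,N)$ is {\em admissible} if $A$ contains three rotary pairs whose groups $G_i$ and mirrors $\tau_i$ satisfy
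\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(A1)] $\tau_1\notin A$ and $N\le G_1$;
\item[(A2)] $\tau_2\in A$ and $N\le G_2$;
\item[(A3)] $\tau_3\in A$, $N\le\widehat G_3$ and $N\not\le G_3$.
\end{enumerate}
By Lemma~\ref{lem:maps}, if a simple graph $T/N$ underlies maps from all three classes and $A$ is the normaliser of $N$, then $(A,N)$ is admissible.

The third pair can often be obtained by Petrie duality, as in \cite{HPS}. Let $\chi\colon\Aut(T)\to\{\pm1\}$ be the homomorphism whose kernel preserves the two colour classes of $T$.

\begin{lemma}\label{lem:petrie}
If {\rm (A1)} and {\rm (A2)} hold and $\chi(N)\ne1$, then $(A,N)$ is admissible.
\end{lemma}

\begin{proof}
Let $(R,x)$ be the second pair and take $(R,x\tau_2)$ as the third. Then $\tau_3=\tau_2$ and $\widehat G_3=\widehat G_2\ge N$. Let $\varepsilon\colon\widehat G_2\to\{\pm1\}$ have kernel $G_2$. The homomorphism $\varepsilon\chi$ is trivial on $G_3$ but not on $N$, so $N\not\le G_3$.
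\end{proof}

\section{Covers of large face-width}\label{sec:covers}

Throughout this section $k\ge2$. We write $\gamma_i(N)$ for the terms of the lower central series of $N$, and $N^p$ for the subgroup generated by the $p$-th powers.

\begin{lemma}\label{lem:width}
Let $\m$ be a map on $\G=T/N$ as in Lemma~\ref{lem:maps}, with more than $k$ faces. Then the following holds for every sufficiently large integer $c$ and every prime $p>c$. If $N'=N^p\gamma_{c+1}(N)$, then $\G'=T/N'$ has girth greater than $k$, and the map $\m'$ on $\G'$ given by the same rotary pair has face-width greater than $k$.
\end{lemma}

\begin{proof}
The subgroup $N'$ is characteristic in $N$ and $N/N'$ is a finite $p$-group with $p$ odd, so Lemma~\ref{lem:maps} applies to $N'$. We first claim that, for elements $b_i$ of any free basis of $N$,
\begin{equation}\label{eq:magnus}
b_1^{f_1}\cdots b_s^{f_s}\notin N'\quad\text{whenever }1\le s\le c,\ \ b_i\ne b_{i+1}\text{ and }p\nmid f_i\text{ for all }i.
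\end{equation}
We use the Magnus expansion \cite[Chapter 5]{MKS}. Send each basis element $b$ to $1+X_b$ in the free associative $\FF_p$-algebra on the $X_b$, taken modulo the terms of degree greater than $c$. The elements with constant term $1$ form a group of class at most $c$ and, as $p>c$, of exponent $p$. Hence $N'$ is sent to $1$. But in the image of the word in \eqref{eq:magnus} the coefficient of $X_{b_1}\cdots X_{b_s}$ is $f_1\cdots f_s\ne0$. This proves the claim.

The graph $\G$ is a deformation retract of the surface of $\m$ with one puncture in each face. By the standard presentation of the fundamental group of a punctured surface, for each face $F$ there is a free basis $\mathcal B_F$ of $N$ that contains, for every other face, an element representing its boundary up to conjugacy. Call these elements the {\em facial letters}.

Consider a closed walk in $\G$ made of $j\le k$ pieces, each running along a facial cycle without turning back. The $i$-th piece consists of $e_i\ge0$ full turns followed by a path shorter than the cycle. If we forget the numbers $e_i$, and keep the faces, directions and paths, only finitely many {\em patterns} remain. For each pattern choose a face $F$ not occurring in it. Up to conjugacy, the walk represents
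\begin{equation}\label{eq:word}
h_0z_1^{\pm e_1}h_1\cdots z_j^{\pm e_j}h_j,
\end{equation}
where the facial letters $z_i\in\mathcal B_F$ and the words $h_i$ in $\mathcal B_F$ depend only on the pattern. Choose $c$ to be at least $k$ plus the total length of the $h_i$, for every pattern.

A cycle of length at most $k$ in $\G'$ would project to such a walk with all $e_i=0$. It would give a non-trivial element of $N'$ of length at most $c<p$, contrary to \eqref{eq:magnus}. So the girth of $\G'$ exceeds $k$.

Now take a closed curve on the surface of $\m'$ that meets $\G'$ at most $k$ times. It is homotopic to a closed walk made of at most $k$ paths along facial cycles, so it is represented by an $N$-conjugate of a word \eqref{eq:word} lying in $N'$. Let $Z\le N'$ be the normal closure in $N$ of the $p$-th powers of the facial letters. In \eqref{eq:word}, repeatedly merge adjacent powers of the same letter, and delete trivial powers and powers $z^e$ with $z$ facial and $p\mid e$. This does not change the word modulo $Z$. The number of factors stays at most $c$, and the exponent of each non-facial letter stays at most $c<p$ in absolute value. By \eqref{eq:magnus} the process must end with the empty word, so \eqref{eq:word} lies in $Z$. Every $N$-conjugate of the $p$-th power of a facial letter represents a walk around a face of $\m'$. Hence all elements of $Z$ are null-homotopic on the surface of $\m'$, and the curve is contractible.
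\end{proof}

To ensure chirality we use a theorem of Poto\v{c}nik and Spiga. The statement below combines Theorem~4 and Corollary~7 of the arXiv version of \cite{PS}.

\begin{theorem}[\cite{PS}]\label{the:PS}
Let $N$ be a covering group such that $T/N$ is simple and vertex-transitive, let $H$ be its normaliser in $\Aut(T)$, let $N\le A\le H$, and let $p$ be an odd prime. Then $N$ has a normal subgroup of $p$-power index whose normaliser in $H$ is $A$.
\end{theorem}

\begin{proposition}\label{pro:covers}
If $(A,N)$ is admissible, then $T/N$ has infinitely many finite covers of girth greater than $k$, each underlying polyhedral maps of face-width greater than $k$ from all three classes.
\end{proposition}

\begin{proof}
Since $N\cap G_3$ has index $2$ in $N$, the pair remains admissible when $N$ is replaced by a subgroup of odd index that is normal in $A$. We make three such replacements.

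First let $N_0=N$ and $N_{i+1}=N_i^3[N_i,N_i]$. These groups have trivial intersection, as free groups are residually finite $3$-groups. Only finitely many elements of $N$ move $v$ a distance at most $2$, so the vertex-transitive graph $T/N_i$ is simple for large $i$. From then on the three rotary pairs give three maps on $T/N_i$. Each further step at least triples their numbers of faces, since $N_i/N_{i+1}$ is non-cyclic of exponent $3$. We may thus assume that $T/N$ is simple and that the three maps have more than $k$ faces.

Secondly, as $\tau_1\notin A$, Theorem~\ref{the:PS} allows us to assume that $\tau_1$ does not normalise $N$.

Finally, take $c$ large enough for Lemma~\ref{lem:width} to apply to all three maps. Let $p$ be any prime greater than $c$ and $|G_1/N|$, and let $N'=N^p\gamma_{c+1}(N)$. Then $T/N'$ and its three maps have the required girth and face-width. A connected simple edge-transitive graph of valence $q$ is $q$-connected \cite{Watkins}, so the maps are polyhedral. By Lemma~\ref{lem:maps}, the second map is orientable and reflexible and the third is non-orientable. The group $N/N'$ is the unique Sylow $p$-subgroup of $G_1/N'$, so if $\tau_1$ normalised $N'$ it would normalise $N$. Hence the first map is chiral. Different primes $p$ give graphs of different orders.
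\end{proof}

\section{Valence at least five}\label{sec:large}

Let $q\ge5$, let $W$ be the free product of groups $\langle s_i\rangle$ of order $2$, $i\in\ZZ_q$, and let
$$A=W\rtimes\Sym(q),$$
where $\Sym(q)$ is the symmetric group on $\ZZ_q$ and permutes the $s_i$ through their indices. We view $T$ as the Cayley graph of $W$, with $v=1$ and $w=s_0$. Then $A\le\Aut(T)$ and $\chi(s_i)=-1$. The stabiliser of $v$ is $\Sym(q)$, that of $(v,w)$ is the point stabiliser $B=\Sym(q)_0$, and that of $\{v,w\}$ is $B\times\langle s_0\rangle$.

Let $R\colon i\mapsto i+1$ and $\tau\colon i\mapsto-i$. For $t\in B$ with $t^2=1$, the pair $(R,ts_0)$ is rotary; denote its group by $G(t)$. As $\tau$ is the only element of $B$ inverting $R$, the mirror of this pair lies in $A$ if and only if $t$ commutes with $\tau$, and it is then $\tau$. Note that $W\le G(1)$.

Let $\Omega_t$ be the set of $q$-cycles in $\Sym(q)$ with the following action of $A$. The group $\Sym(q)$ acts by conjugation, and
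$$s_i\colon (c_0\ c_1\ \cdots\ c_{q-1})\mapsto(c_{0t}\ c_{1t}\ \cdots\ c_{(q-1)t}),\qquad\text{where }c_0=i.$$
This action is transitive, and the cycle $R$ is fixed by $G(t)$. Since $|A:G(t)|=|B|=|\Omega_t|$, the stabiliser of $R$ is exactly $G(t)$.

\begin{lemma}\label{lem:W}
Suppose that $t$ does not commute with $\tau$, and that $N\le W$ is a normal subgroup of finite index in $A$ acting trivially on $\Omega_t$. Then $N$ is a covering group, and {\rm (A1)} and {\rm (A2)} hold with $G_1=G(t)$ and $G_2=G(1)$.
\end{lemma}

\begin{proof}
The stabilisers of $v$ and $\{v,w\}$ in $W$ are $1$ and $\langle s_0\rangle$, and $s_0\notin G(t)$. So $N$ is a covering group. The rest was observed above.
\end{proof}

\subsection{The examples with $q\ge7$}

Throughout this subsection let $q\ge7$, and set
$$t=(1\ 2),\ \ S=\Sym(q)\ \text{ if $q$ is even},\qquad t=(1\ 2)(3\ 4),\ \ S=\Alt(q)\ \text{ if $q$ is odd}.$$
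Then $t$ fixes $-1$ and $-2$, and does not commute with $\tau$. We need two known results. The first is \cite[Theorem 3]{Jones}. The second is contained in the classification of primitive groups with an almost simple regular subgroup \cite[Theorem 1.4]{LPS}.

\begin{theorem}[\cite{Jones,LPS}]\label{the:prim}
Let $X$ be a primitive group on a finite set $\Delta$, not containing $\Alt(\Delta)$.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[{\rm (a)}] If $X$ has a cyclic regular subgroup, then $X\le\mathrm{AGL}_1(p)$ with $p=|\Delta|$ prime, or $\mathrm{PGL}_d(r)\le X\le\mathrm{P\Gamma L}_d(r)$ acting on the points of a projective space, or $X$ is $\mathrm{PSL}_2(11)$, $M_{11}$ or $M_{23}$ of degree $11$, $11$ or $23$.
\item[{\rm (b)}] If $X$ has a regular subgroup isomorphic to $\Alt(n)$ or $\Sym(n)$ with $n\ge6$, then the socle of $X$ is isomorphic to $\Alt(n)\times\Alt(n)$, or to $\Alt(m)$ with $m\le n+5$.
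\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:local}
If $\langle R\rangle<L\le\Sym(q)$ and $t$ normalises the point stabiliser $L_0$, then $L\ge\Alt(q)$.
\end{lemma}

\begin{proof}
Note that $L_0\ne1$. Hence $L_0$ fixes no generator $j$ of $\ZZ_q$, for otherwise $L_0=L_j=L_{2j}=\cdots$ would fix every point. If $L_0$ preserves a set $J$, then $L$ preserves the digraph $D(J)$ with arcs $(i,i+j)$, $j\in J$. Let $I$ be the support of $t$. As $-1\notin I$, the point $1$ is the only point of $I$ with arcs in $D(I)$ to all other points of $I$. Therefore $L_0$ does not preserve $I$.

Suppose that $L$ is imprimitive. Then it preserves the partition $\Pi$ into residue classes modulo a divisor $d$ of $q$ with $1<d<q$. The group $L_0$ preserves both $\Pi$ and $\Pi t$, and hence the set $J$ of points that are singletons in their common refinement. Two points $i,j$ lie in the same part of this refinement if and only if $i\equiv j$ and $it-i\equiv jt-j\pmod d$. It follows that $I\subseteq J$. Since $J\ne I$, some class of $\Pi$ has exactly one point outside $I$. There are two cases.
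\begin{itemize}
\item If $q$ is odd, this class contains two points of $I$, which forces $d=3$, $q=9$ and $J=\{1,2,3,4,7\}$. Then $L_0$ preserves $\{0,3,6\}$ and $\{1,4,7\}$, and hence $\{2,5,8\}\cap J=\{2\}$. This is impossible, as $2$ generates $\ZZ_9$.
\item If $q$ is even, then $d=q/2\ge4$ and $J=\{1,2,d+1,d+2\}$. The only points of $J$ with an arc of $D(J)$ into $J$ are $1$ and $d+1$. So $L_0$ preserves $\{1,d+1\}$ and its image $\{2,d+1\}$ under $t$. It thus fixes $1$, which is again impossible.
\end{itemize}

So $L$ is primitive, and it remains to exclude the groups in Theorem~\ref{the:prim}(a).

Let $L\le\mathrm{AGL}_1(q)$. As $L_0$ does not preserve $I$, it contains a non-trivial commutator $[b,t]$ with $b\in L_0$, and this moves at most $8$ points. Non-trivial elements of $L_0$ move $q-1$ points, so $q=7$. If $|L_0|$ is even, then $\tau$ is its only involution and commutes with $t$, which is false. If $|L_0|=3$, then $t$ fails to permute its orbits $\{1,2,4\}$ and $\{3,5,6\}$.

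Let $L$ be projective with $d\ge3$. The stabiliser of two points is transitive on the other points of their line and on the points off it. Hence the lines through $0$, with $0$ removed, form the only non-trivial block system of $L_0$, and $t$ permutes these lines. Let $\ell$ be the line through $0$ and $1$. If $2\in\ell$, then $\ell+1=\ell$, which is absurd. Thus $\ell\cap\ell t=\{0\}$, and so $\ell\setminus\{0\}$ is a subset of $I$ disjoint from its image under $t$. This forces $q$ to be odd and $(\ell,\ell t)$ to be $(\{0,1,3\},\{0,2,4\})$ or $(\{0,1,4\},\{0,2,3\})$. Then $\ell t$ meets the line $\ell t+2$ or $\ell+2$, respectively, in exactly two points, a contradiction.

In the remaining cases $L_0$ is primitive on the $q-1$ non-zero points and does not contain $\Alt(q-1)$. The same then holds for $\langle L_0,t\rangle$. Such a group contains no transposition, and contains a double transposition only if its degree is at most $8$ \cite[Section 3.3]{DM}. This leaves $q=9$ with $L_0=\mathrm{AGL}_1(8)$ or $\mathrm{A\Gamma L}_1(8)$. The normaliser of either group in $\Sym(8)$ is $\mathrm{A\Gamma L}_1(8)$, whose involutions have no fixed points. So it does not contain $t$.
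\end{proof}

\begin{proposition}\label{pro:seven}
For every $q\ge7$ there is an admissible pair.
\end{proposition}

\begin{proof}
Let $\Delta$ be the orbit of $R\in\Omega_t$ under $WS$, and let $X$ be the group induced by $WS$ on $\Delta$. Since $G(t)\le WS$ is regular on arcs, the arc-stabiliser $S_0$ is regular on $\Delta$. In particular $\Alt(q)$ embeds in $X$.

Suppose that $G(t)<H\le WS$ and let $L=H_v$. Then $L>\langle R\rangle$, and $L_0=H_{vw}$ is normalised by $ts_0$, hence by $t$. Lemma~\ref{lem:local} gives $L=S$ (if $q$ is even, $R$ is an odd permutation), so $H=WS$. Thus $X$ is primitive.

We claim that $X\ge\Alt(\Delta)$. If not, Theorem~\ref{the:prim}(b) applies with $n=q-1$. The socle is not $\Alt(q-1)\times\Alt(q-1)$, since the quotient of $X$ by it would be soluble, and $\Alt(q)$ would embed in $\Alt(q-1)$. Hence $X$ embeds in $\Sym(m)$ with $q\le m\le q+4$. As $q\ge7$, the subgroup $\Alt(q)$ acts naturally on $q$ of these $m$ points, which we identify with $\ZZ_q$, and fixes the others. The image of $s_0$ centralises $\Alt(q)_0$ and so fixes $1,\dots,q-1$. The image of $s_1$ is its conjugate by $(0\ 1)$. Therefore the image of $s_0s_1$ is trivial or a $3$-cycle.

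On the other hand, consider the cycles in $\Delta$ in which $1$ stands one or two places after $0$. The element $s_0$ interchanges these two possibilities, while $s_1$ preserves each of them, because $t$ fixes $-1$ and $-2$. So $s_0s_1$ has even order on $\Delta$. This contradiction proves the claim.

The involution $s_0$ acts non-trivially on $\Delta$ and commutes with the regular group $S_0$, so it has no fixed points. As $4$ divides $|\Delta|$, it is an even permutation. The normal subgroup $W$ therefore induces exactly $\Alt(\Delta)$ on $\Delta$. Since $A$ permutes the $W$-orbits on $\Omega_t$ transitively, $W$ induces a non-abelian simple group on each of them. Let $N$ be the kernel of $W$ on $\Omega_t$. Then $W/N$ is a subdirect product of non-abelian simple groups, and so is perfect. Hence $\chi(N)\ne1$, and $(A,N)$ is admissible by Lemmas~\ref{lem:W} and~\ref{lem:petrie}.
\end{proof}

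\subsection{The examples with $q=5$}

For $q=5$ every even involution in $B$ commutes with $\tau=(1\ 4)(2\ 3)$, so the above choice of $t$ is not available. We use $t_1=(1\ 2)$ for the chiral map, and we obtain the non-orientable map from $t_3=(1\ 2)(3\ 4)$ instead of by Petrie duality.

\begin{proposition}\label{pro:five}
For $q=5$ there is an admissible pair.
\end{proposition}

\begin{proof}
Call two mutually inverse $5$-cycles a {\em couple}. In $\Omega_t$, the element $s_i$ maps a given couple to a couple if and only if $t$ commutes with $\tau$. So $A$ permutes the couples of $\Omega_{t_3}$, and the stabiliser of $\{R,R^{-1}\}$ is $G(t_3)\langle\tau\rangle$. Let $W^+=W\cap\ker\chi$, and let $N$ consist of the elements of $W^+$ that fix every point of $\Omega_{t_1}$ and every couple of $\Omega_{t_3}$. By Lemma~\ref{lem:W}, it suffices to prove that $N\not\le G(t_3)$.

The normal subgroup $A^\circ=W^+\rtimes\Alt(5)$ of $A$ is generated by $\Alt(5)$ and $\Alt(5)^{s_0}$, and so is perfect. Let $\Delta$ and $\Delta'$ be the two conjugacy classes of $5$-cycles in $\Alt(5)$; each consists of six couples. The $s_i$ swap them in $\Omega_{t_1}$ and preserve them in $\Omega_{t_3}$. In both actions they are thus the orbits of $A^\circ$.

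The couples form the only non-trivial block system of $\Alt(5)$ on either class. If $A^\circ$ preserved this system on one class of $\Omega_{t_1}$, then $s_0$ would map it to a block system on the other class, and would therefore map couples to couples. This is not so. Hence $A^\circ$ is primitive on both classes of $\Omega_{t_1}$.

Now $N$ is the intersection of the kernels of five primitive actions of $A^\circ$: on $\ZZ_5$, on the two classes of $\Omega_{t_1}$, and on the two sets of six couples of $\Omega_{t_3}$. The first image is $\Alt(5)$. The others are perfect primitive groups of degree $12$ or $6$, and are therefore simple, since all primitive groups of these degrees are almost simple \cite[Appendix B]{DM}. So $A^\circ/N$ is a direct product of non-abelian simple groups.

Suppose that $N\le G(t_3)$. Then $N$ acts trivially on $\Omega_{t_3}$, and the group $Y$ induced by $A^\circ$ on $\Delta\subseteq\Omega_{t_3}$, where $R\in\Delta$, has no non-trivial normal $2$-subgroup. It therefore acts faithfully on the six couples, as $\Alt(5)$ or $\Alt(6)$. The stabiliser of a couple has a subgroup of index $2$, which excludes $\Alt(6)$. So $Y$ is the image of $\Alt(5)$. The permutation induced by $s_0$ normalises $Y$ and centralises its subgroup $\Alt(4)$, and hence centralises $Y$. Consequently $s_0$ and $s_1$ act in the same way on $\Delta$. But they send $R=(0\ 1\ 2\ 3\ 4)$ to the different cycles $(0\ 2\ 1\ 4\ 3)$ and $(1\ 3\ 2\ 0\ 4)$, a contradiction.
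\end{proof}

\section{Valence four}\label{sec:four}

For $q=4$ we use an amalgam of $2$-groups of the kind studied by Djokovi\'c \cite{Dj}. Let $P$ be generated by involutions $a_0,\dots,a_{11}$, subject to
$$[a_i,a_{i+8}]=a_{i+4}\qquad(0\le i\le3),$$
with all other pairs of generators commuting. Thus $P$ is a direct product of four dihedral groups of order $8$, its centre and derived subgroup are both $Z=\langle a_4,\dots,a_7\rangle$, and its elements have a unique normal form $a_0^{u_0}\cdots a_{11}^{u_{11}}$ with $u_i\in\FF_2$. Let $B=\langle a_0,\dots,a_{10}\rangle$, a subgroup of index $2$. The rules $a_i^y=a_{11-i}$ and $a_i^x=a_{10-i}$ define involutory automorphisms of $P$ and $B$, respectively. Set
$$A=(P\rtimes\langle y\rangle)*_B(B\rtimes\langle x\rangle)\qquad\text{and}\qquad g=xy.$$
The group $A$ acts arc-transitively on the $4$-valent tree $T$, and the two factors are the stabilisers of $v$ and $\{v,w\}$. Since $a_i^g=a_{i+1}$ for $i\le10$, no non-trivial subgroup of $B$ is normalised by $g$. So the action is faithful. Further, set
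$$\tau=a_0a_5a_{10},\qquad R_1=ya_0,\qquad R_2=y\tau,\qquad G_i=\langle R_i,x\rangle.$$
The elements $R_1^2=a_0a_{11}$ and $R_2^2=a_0a_1a_5a_6a_{10}a_{11}$ are involutions outside $B$. Hence $(R_1,x)$ and $(R_2,x)$ are rotary pairs.

\begin{lemma}\label{lem:mirrors}
The mirror of $(R_2,x)$ is $\tau$, while the mirror of $(R_1,x)$ is not in $A$.
\end{lemma}

\begin{proof}
The involution $\tau\in B$ inverts $R_2$ and commutes with $x$. Suppose that the mirror of $(R_1,x)$ is $b=a_0^{u_0}\cdots a_{10}^{u_{10}}$. From $b^x=b$ and $b^{R_1}=bR_1^2$ we get $b^g\equiv ba_0a_{11}\pmod Z$. Comparing the exponents of $a_0,a_{11},a_{10}$ and $a_9$ gives $u_0=u_{10}=u_9=u_8=1$. But then $b$ has order $4$.
\end{proof}

\begin{lemma}\label{lem:alt}
The group $A$ induces $\Alt(2^{11})$ on the cosets of $G_1$ and $\Alt(2^{10})$ on the cosets of $\widehat G_2$. It acts by even permutations on the cosets of $G_2$.
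\end{lemma}

\begin{proof}
The group $B$ is regular on the cosets of $G_1$ and of $G_2$, and $\langle a_0,\dots,a_9\rangle$ is regular on those of $\widehat G_2$. So $Z$ is semiregular in all three actions. Each of the involutions $a_5$, $x$, $y$ centralises a subgroup of order $4$ of $Z$, and hence moves a number of points divisible by $4$. As they generate $A$, all three actions are even.

Let $(H,m)$ be $(G_1,11)$ or $(\widehat G_2,10)$. Identify the coset $Ha_0^{u_0}\cdots a_{m-1}^{u_{m-1}}$ with $u\in\FF_2^m$, reading coordinate indices modulo $m$, and let $X$ be the group induced by $A$. Let $n_i$ be the permutation that adds $1$ to $u_i$, and $c_{i,j}$ the one that adds $u_j$ to $u_i$. Then $a_0$ acts as $n_0c_{4,8}$, and $a_i$ acts as $n_i$ for $m-8\le i<m$.

Write $i\to j$ if $c_{i,j}\in X$. This relation is transitive on distinct indices, as $[c_{i,j},c_{j,l}]=c_{i,l}$. Put $\omega_{i,j}=c_{i,j}c_{j,i}=\omega_{j,i}^{-1}$, an element of order $3$. For distinct $i,j,l$ we have:
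\begin{equation}\label{eq:split}
\text{if $\omega_{i,j}\in X$, $hc_{i,l}\in X$ and $h$ commutes with $\omega_{i,j}$, then $c_{i,l},h\in X$.}
\end{equation}
Indeed, $[hc_{i,l},\omega_{i,j}]=[c_{i,l},\omega_{i,j}]$ is one of the three involutions of $\langle c_{i,l},c_{j,l}\rangle$, and $\omega_{i,j}$ permutes these cyclically. We first show that $X\ge\mathrm{AGL}_m(2)$, by proving that $X$ contains all $n_i$ and that the digraph $\to$ is strongly connected.

\medskip\noindent{\em The case $m=11$.}
As $ga_0=xR_1\in G_1$, the element $g$ sends the coset $u$ to $G_1a_0a_1^{u_0}\cdots a_{11}^{u_{10}}$. Multiplying the representative on the left by $R_1^2$ if $u_{10}=1$, we find that $u'=ug$ is given by
$$u'_0=u_{10}+1,\qquad u'_7=u_6+u_2u_{10},\qquad u'_i=u_{i-1}\ \text{ otherwise}.$$
For $i\ne2,10$ this yields the shift rules
$$n_i^g=n_{i+1},\qquad c_{i,j}^g=c_{i+1,j+1}\ \ (j\ne6,10),\qquad c_{i,10}^g=n_{i+1}c_{i+1,0}.$$
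Also $n_{10}^g=n_0c_{7,3}$ and $c_{10,2}^g=c_{0,3}c_{7,3}$.

The group $X$ contains $n_0c_{4,8}\cdot n_{10}^{g^2}=n_0n_1\cdot\omega_{4,8}$. The two factors on the right commute and have coprime orders, so both lie in $X$. Hence so do $\omega_{4,8}^{g^2}=\omega_{6,10}$ and $(n_0n_1)^{g^{-1}}=n_0n_{10}c_{6,2}$. Thus $n_0c_{6,2}\in X$, and \eqref{eq:split} gives $n_0,c_{6,2}\in X$. It follows that $X$ contains all $n_i$.

Shifting $4\to8$ and $6\to2$ in both directions, we get $i\to i\pm4$ for $3\le i\le10$. From $10\to6\to2$, the formula for $c_{10,2}^g$ and $7\to3$ we obtain $0\to3$, and then $1\to4$ and $2\to5$. The closed walk
$$0,3,7,3,10,6,2,5,9,5,1,4,8,4,0$$
shows that $\to$ is strongly connected.

\medskip\noindent{\em The case $m=10$.}
Now $g\in\widehat G_2$. Multiplying the shifted representative on the left by $\tau$ if $u_9=1$, we find that $u'=ug$ is given by
$$u'_0=u_9,\qquad u'_5=u_4+u_9,\qquad u'_6=u_5+u_1u_9,\qquad u'_i=u_{i-1}\ \text{ otherwise}.$$
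For $i\ne1,9$ and $j\ne4,5$ we have $n_i^g=n_{i+1}$ and $c_{i,j}^g=c_{i+1,j+1}$. Also
$$n_9^g=n_0n_5c_{6,2},\qquad n_1^g=n_2c_{6,0},\qquad c_{9,1}^g=c_{0,2}c_{5,2}c_{6,2},\qquad c_{8,4}^g=c_{9,5}c_{9,0}.$$
Thus $X$ contains $n_0c_{6,2}$ and $(n_0c_{6,2})^{g^2}=n_2c_{6,0}c_{8,4}$, and hence $n_0c_{4,8}\cdot c_{6,0}c_{8,4}=n_0c_{6,0}\cdot\omega_{4,8}$. The two factors on the right commute and have orders $4$ and $3$, so both lie in $X$. Next, $(n_0c_{6,0})^{g^2}=n_2c_{6,0}c_{8,2}$, so $c_{6,0}\in X$ by \eqref{eq:split}. It follows that $X$ contains $n_0$, and so all $n_i$.

Shifting $4\to8$ and $6\to2$, we get $i\to i+4$ for $2\le i\le9$ and $i\to i-4$ for $2\le i\le8$. From $9\to3\to7\to1$ and the formula for $c_{9,1}^g$ we see that $X$ contains $c_{0,2}c_{5,2}$, and hence its shift $c_{1,3}c_{6,3}$. The commutator of the latter with $c_{2,6}$ is $c_{2,3}$. So $2\to3$ and $3\to4$, and we have the closed walk
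$$2,6,2,3,7,3,9,3,4,8,2.$$
As $5\to9$, we get $5\to2$, whence $0\to2$ and $1\to3$. Together with $6\to0$ and $7\to1$, this puts $0$ and $1$ in the strong component of the above walk. Finally, $9\to0$ and the formula for $c_{8,4}^g$ give $9\to5$. So $\to$ is strongly connected.

\medskip
The rest is the familiar argument that NOT, controlled-NOT and Toffoli gates generate all even permutations (compare \cite{CG}). In both cases $g$ is an affine map followed by a map adding the product of two coordinates to a third. So $X$ contains all maps of the latter form. Let $f$ be a product of coordinates other than $u_i,u_j,u_l$. The commutator of the map adding $u_ju_l$ to $u_i$ with the map adding $f$ to $u_j$ adds $fu_l$ to $u_i$. By induction, $X$ contains a map adding a product of $m-2$ coordinates to another coordinate. Its support is an affine plane. Two affine conjugates of it have supports meeting in exactly one point, and their commutator is a $3$-cycle. As $\mathrm{AGL}_m(2)$ is $3$-transitive, $X=\Alt(2^m)$.
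\end{proof}

\begin{proposition}\label{pro:four}
For $q=4$ there is an admissible pair.
\end{proposition}

\begin{proof}
Let $K_i$ be the core of $G_i$ in $A$ and let $N=K_1\cap K_2$. The stabiliser of $v$ in $N$ lies in $\langle R_1\rangle\cap\langle R_2\rangle=1$. The stabiliser of $\{v,w\}$ in $N$ lies in $\langle x\rangle$ and is normalised by $B$, so it is trivial as well. Thus $N$ is a covering group, and (A1) and (A2) hold by Lemma~\ref{lem:mirrors}. By Lemma~\ref{lem:petrie} it suffices to show that $\chi(N)\ne1$. Now $K_2/N$ is isomorphic to a normal subgroup of $A/K_1\cong\Alt(2^{11})$, and so is perfect. It is therefore enough to show that $\chi(K_2)\ne1$.

Suppose otherwise, so that $\chi$ induces a non-trivial homomorphism on $Y=A/K_2$. Let $n=2^{10}$. The group $Y$ acts faithfully on the $2n$ cosets of $G_2$, and the cosets of $\widehat G_2$ give $n$ blocks of size $2$. Let $M$ be the kernel on blocks. By Lemma~\ref{lem:alt}, $Y/M\cong\Alt(n)$, so $\chi(M)\ne1$, and $M$ is an $\Alt(n)$-invariant subspace of $\FF_2^n$ consisting of vectors of even weight. If $M$ contains a non-constant vector, then it contains all vectors of even weight, and $M=[M,Y]\le\ker\chi$. Hence $|M|=2$, and the kernel of $\chi$ in $Y$ acts faithfully on the blocks as $\Alt(n)$. This kernel contains the image of $B$, so it is transitive on the $2n$ cosets. The block stabiliser $\Alt(n-1)$ then has a subgroup of index $2$, a contradiction.
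\end{proof}

\section{Proof of Theorem~\ref{the:main} and concluding remarks}

Admissible pairs exist for $q=4$, $q=5$ and $q\ge7$ by Propositions~\ref{pro:four}, \ref{pro:five} and~\ref{pro:seven}. For $q=6$ one is provided by $K_{3,3,3}=C_3[3K_1]$, which underlies maps from all three classes \cite{HPS,Wilson}. The first part of Theorem~\ref{the:main} now follows from Proposition~\ref{pro:covers}.

Let $\G$ be a simple cubic graph underlying a reflexible map. The automorphism group of this map is regular on the $2$-arcs of $\G$. By Tutte's theorem, $\Aut(\G)$ is regular on $s$-arcs for some $s\le5$. Djokovi\'c and Miller \cite{DjM} (see also \cite{CN}) showed that for $s\in\{4,5\}$ no subgroup is regular on $2$-arcs, and that for $s=2$ and $s=3$ the vertex-stabiliser is $\Sym(3)$ and $\Sym(3)\times C_2$, respectively. So one of the last two cases holds.

Take any orientable rotary map on $\G$. Let $R$ be a one-step rotation about a vertex $v$, and let $x$ be the half-turn about an edge $\{v,w\}$. Then $x$ normalises the non-trivial $2$-group $\Aut(\G)_{vw}$, and so commutes with an involution $b$ in it. This involution normalises $\langle R\rangle$, the unique Sylow $3$-subgroup of $\Aut(\G)_v$. As $b$ fixes an arc, it cannot centralise the arc-transitive group $\langle R,x\rangle$. So $b$ inverts $R$, and the map is reflexible. This completes the proof of Theorem~\ref{the:main}.

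\medskip
We end with two remarks.
\begin{enumerate}
\item Unlike the graphs of \cite{HPS}, ours are very large. For instance, each of our tetravalent examples has a group of automorphisms with quotient $\Alt(2048)$. It would be interesting to know the smallest graphs of valence $4$ and $5$ that underlie maps from all three classes.
\item Our method prescribes the valence but not the face lengths, which grow with the prime $p$ in Proposition~\ref{pro:covers}. We do not know which triples of types $\{p_1,q\}$, $\{p_2,q\}$, $\{p_3,q\}$ occur for maps from the three classes with a common skeleton.
\end{enumerate}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\small

\bibitem{CN} M.~Conder and R.~Nedela, A refined classification of symmetric cubic graphs, {\em J. Algebra} 322 (2009), 722--740.

\bibitem{CG} D.~Coppersmith and E.~Grossman, Generators for certain alternating groups with applications to cryptography, {\em SIAM J. Appl. Math.} 29 (1975), 624--627.

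\bibitem{DGL} Z.~Ding, Z.~Guo and L.~Liu, Embedding a Praeger-Xu graph into a surface, arXiv:2507.01716.

\bibitem{DM} J.~D.~Dixon and B.~Mortimer, {\em Permutation Groups}, Springer, 1996.

\bibitem{Dj} D.~\v{Z}.~Djokovi\'c, A class of finite group-amalgams, {\em Proc. Amer. Math. Soc.} 80 (1980), 22--26.

\bibitem{DjM} D.~\v{Z}.~Djokovi\'c and G.~L.~Miller, Regular groups of automorphisms of cubic graphs, {\em J. Combin. Theory Ser. B} 29 (1980), 195--230.

\bibitem{GNSS} A.~Gardiner, R.~Nedela, J.~\v{S}ir\'a\v{n} and M.~\v{S}koviera, Characterisation of graphs which underlie regular maps on closed surfaces, {\em J. London Math. Soc.} 59 (1999), 100--108.

\bibitem{HPS} I.~Hubard, P.~Poto\v{c}nik and P.~\v{S}parl, An infinite family of simple graphs underlying chiral, orientable reflexible and non-orientable rotary maps, arXiv:2503.13243.

\bibitem{Jones} G.~A.~Jones, Cyclic regular subgroups of primitive permutation groups, {\em J. Group Theory} 5 (2002), 403--407.

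\bibitem{JonesK} G.~A.~Jones, Regular embeddings of complete bipartite graphs: classification and enumeration, {\em Proc. London Math. Soc.} 101 (2010), 427--453.

\bibitem{LPS} M.~W.~Liebeck, C.~E.~Praeger and J.~Saxl, Regular subgroups of primitive permutation groups, {\em Mem. Amer. Math. Soc.} 203 (2010), no.~952.

\bibitem{MKS} W.~Magnus, A.~Karrass and D.~Solitar, {\em Combinatorial Group Theory}, Interscience, 1966.

\bibitem{MT} B.~Mohar and C.~Thomassen, {\em Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{NS} R.~Nedela and M.~\v{S}koviera, Regular maps on surfaces with large planar width, {\em European J. Combin.} 22 (2001).

\bibitem{PS} P.~Poto\v{c}nik and P.~Spiga, Lifting a prescribed group of automorphisms of graphs, {\em Proc. Amer. Math. Soc.} 147 (2019), 3787--3796; arXiv:1801.02340.

\bibitem{Serre} J.-P.~Serre, {\em Trees}, Springer, 1980.

\bibitem{Siran} J.~\v{S}ir\'a\v{n}, Non-orientable regular maps with large planar width, {\em J. Combin. Theory Ser. B} 81 (2001).

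\bibitem{Watkins} M.~E.~Watkins, Connectivity of transitive graphs, {\em J. Combin. Theory} 8 (1970), 23--29.

\bibitem{Wilson} S.~Wilson, Families of regular graphs in regular maps, {\em J. Combin. Theory Ser. B} 85 (2002), 269--289.

\end{thebibliography}

\end{document}
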